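# On the quasiparticle damping in the normal phase of 2D Fermi liquid with attraction between particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a 2D metal whose fermions attract each other in the Cooper channel within a shell around the Fermi surface. We prove that the exact real-frequency self-energy is given, to leading order in $1/\epsilon_F$, by the exchange of one Gaussian pair fluctuation. This holds in the thermodynamic limit, at every coupling and at every temperature above the mean-field $T_c$. The quasiparticle weight tends to one. At weak coupling the damping on the Fermi surface is $\gamma=(T^2/\epsilon_F)F(\ln T/T_c)$, with an explicit parameter-free function $F$. It diverges as $(T-T_c)^{-1/2}$, has a minimum below $eT_c$, and approaches $\pi T^2/[4\epsilon_F\ln(T/T_c)]$. The same law is proved for the Gaussian theory of the contact model, where it replaces the linear law proposed earlier.

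## 1. Introduction

The normal state of the cuprates is often described as a marginal Fermi liquid, with a reduced quasiparticle weight (QW) and a damping proportional to $T$ [1]. Gusynin, Loktev and Shovkovy [2] suggested that order parameter fluctuations (OPF) produce this behavior in a weakly attractive 2D Fermi gas. They made three approximations:

1. the OPF were taken to be Gaussian;
2. their propagator was replaced by its derivative expansion;
3. the thermal factors in the self-energy were set to their values at $T=0$.

A numerical evaluation then gave a noticeably reduced QW and a damping linear in $T$ between $T_c$ and about $4T_c$.

Later work clarified two limiting regimes. Close to $T_c$, classical fluctuations give a damping proportional to the correlation length and open a pseudogap. This was found in static and T-matrix calculations [3,4], and related results follow from the formal $1/N$ expansion [5] and, in 3D, from a truncated renormalization group [6]. Far from $T_c$, perturbation theory gives $T^2\ln(\epsilon_F/T)$, and the backscattering amplitude is known to acquire Cooper logarithms [7]. All these calculations sum selected diagrams without bounding the others.

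The rigorous results known to us concern other quantities. The constructions of the 2D Fermi liquid [8] work in imaginary time and require $\lambda\ln(\epsilon_F/T)$ to be small, where $\lambda$ is the coupling. This excludes $T\sim T_c$. The random phase approximation has been justified for the ground-state energy on a fixed torus [9], and recently as an upper bound in the thermodynamic limit [10].

Here we remove all three approximations. For an unreduced pairing Hamiltonian with smooth cutoffs we find the exact self-energy at high density for all $T>T_c$ (Theorem 1). We then remove the cutoffs and obtain the damping at every value of $T/T_c$ (Theorem 2). For the contact interaction of Ref. [2] we remove the second and third approximations and find the same function. We set $\hbar=k_B=1$.

## 2. Model and general discussion

Let $\xi_{\bf k}=k^2/2m-\epsilon_F$, $\nu=m/2\pi$ and $\beta=1/T$, and let $f$ and $n_B$ be the Fermi and Bose functions. The attraction acts in the shell $|\xi|<\Lambda$. We choose units with $v_F=\Lambda=1$, so that $\epsilon_F=\pi\nu$. On a torus of integer side $L$,

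$$H=\sum_{{\bf k}\sigma}\xi_{\bf k}a^\dagger_{{\bf k}\sigma}a_{{\bf k}\sigma}-\frac g2\sum_j\{B_j^\dagger,B_j\},\qquad g=\frac\lambda\nu,\qquad B_j=B_j[S_0],\tag{1}$$

$$B_j[S]=\frac1{L^2}\sum_{{\bf k},{\bf K}}e^{i{\bf K}j}S({\bf k},{\bf K})\,a_{{\bf K-k}\downarrow}a_{{\bf k}\uparrow},\qquad S_0=w(K)u(\xi_{\bf k})u(\xi_{\bf K-k}).$$

The cutoffs are smooth and take values in $[0,1]$. The function $u$ is even, equals 1 for $|\xi|\le\frac12$, and is positive exactly for $|\xi|<1$. The function $w$ is radial, vanishes for $K\ge\frac18$, and has $w(0)=1$.

The sum over the integer points $j$ equals the integral over the torus, so $H$ conserves momentum. With that integral and $u=w=1$, Eq. (1) would be the model of Ref. [2], up to a shift of the chemical potential. Modes outside the shell are free and are discarded.

Throughout, "the limit" means any sequence with $\nu\to\infty$ and $L\to\infty$ at fixed $\lambda$ and $T$. In particular, $L\to\infty$ may be taken first. Constants $C$ do not depend on $\nu$ or $L$.

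We have $\xi_{\bf K-k}=\xi_{\bf k}-K\cos\theta+O(1/\nu)$, and replacing a normalized sum over the shell by an integral costs $O(1/L)$. The free pair bubble divided by $\nu$ therefore tends to

$$\Pi(z,K)=\Big\langle\int d\xi\,\frac{u^2(\xi)u^2(\xi-2s)\tanh(\beta\xi/2)}{2\xi-2s-z}\Big\rangle_\theta=\int\frac{d\Omega}{\pi}\frac{b(\Omega,K)}{\Omega-z},\tag{2}$$

$$b(\Omega,K)=\frac\pi2\Big\langle\frac{u^2(\frac\Omega2+s)\,u^2(\frac\Omega2-s)\sinh(\beta\Omega/2)}{\cosh(\beta\Omega/2)+\cosh\beta s}\Big\rangle_\theta,\qquad s=\tfrac12K\cos\theta.\tag{3}$$

The stability line $T=T_c$ is defined by $\lambda\Pi(0,0)=1$. Write $\int_K=\int d^2K/(2\pi)^2$ and $\xi'=\xi-K_x$. The Gaussian OPF propagator and the corresponding damping function are

$$\Gamma=\frac{\lambda w^2}{1-\lambda w^2\Pi},\qquad
\hat\gamma(\omega,\xi)=u^2(\xi)\int_Ku^2(\xi')\,{\rm Im}\,\Gamma(\omega+\xi'+i0,K)\,[n_B(\omega+\xi')+f(\xi')].\tag{4}$$

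Let $G(z,{\bf p})=\int d\omega\,A(\omega,{\bf p})/(z-\omega)=[z-\xi_{\bf p}-\Sigma(z,{\bf p})]^{-1}$ be the exact Green function in the Gibbs state of (1).

**Theorem 1.** *Let $\lambda>0$, $T>T_c$ and $\xi_{\bf p}\to\xi$. In the limit, for every $z$ with ${\rm Im}\,z>0$,*

$$\nu\Sigma(z,{\bf p})\to\frac\lambda2u^2(\xi)\int_Kw^2u^2(\xi')\tanh\frac{\beta\xi'}2+\int\frac{d\omega}\pi\frac{\hat\gamma(\omega,\xi)}{z-\omega}.\tag{5}$$

*On the real axis, both $-\nu\,{\rm Im}\,\Sigma(\omega+i0,{\bf p})$ and $\pi\nu(\omega-\xi_{\bf p})^2A(\omega,{\bf p})$ tend to $\hat\gamma(\omega,\xi)$ weakly, that is, after integration with any bounded continuous function of $\omega$.*

The proof occupies Sections 3 and 4 and uses two tools.

**Thermal scalar product.** Put $(O_1,O_2)=\langle\{O_1^\dagger,O_2\}\rangle$ and $\|O\|^2=(O,O)$, with the average taken in the interacting state. The map $\mathcal LO=[O,H]$ is self-adjoint, and $O(t)=e^{-it\mathcal L}O$. The Lehmann representation gives

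$$\langle O_1^\dagger O_2\rangle=(O_1,f(\mathcal L)O_2),\qquad\langle[O_2,O_1^\dagger]\rangle=(O_1,\tanh(\beta\mathcal L/2)O_2).\tag{6}$$

Operator and Schatten norms are written $\|\cdot\|_\infty$ and $\|\cdot\|_q$.

**Local operators.** Let $\Psi_{\bf k}=(a_{{\bf k}\uparrow},a^\dagger_{-{\bf k}\downarrow})$ be the Nambu spinor, and let $d_j$ be multiplication by $1+|{\bf r}-j|$. A one-particle operator $c$ on the shell is *local at $j$* if, for all $n$,

$$\|d_j^ncd_j^n\|_\infty\le C_n,\qquad\|d_j^ncd_j^n\|_1\le C_n\nu.$$

An operator linear in the fermion fields is local at $j$ if its wave function, multiplied by any $d_j^n$, has bounded norm. For local $c$ put

$$\hat c=\Psi^\dagger c\Psi,\qquad y(c)=(\hat c-\langle\hat c\rangle_0)/\nu,$$

where $\langle\cdot\rangle_0$ is the free average. Then $\|y(c)\|_\infty\le C$.

If $c$ and $c'$ are local at $j$ and $j'$, then $(1+|j-j'|)^ncc'$ is local at either point, for any $n$. Thus the commutator of a $y$ with another $y$, or with a local fermion operator, has operator norm $O(1/\nu)$ and decays faster than any power of the distance. All sums over sites below converge for this reason.

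Appendix C shows that $B_j[S]/\nu$ is of the form $y(c)$, and that multiplication by $h=\tau_z\xi$ preserves locality. Splitting $B_j$ into Hermitian parts gives, up to a constant,

$$H=\hat h-\lambda\nu\sum_\alpha y(b_\alpha)^2,\tag{7}$$

with two Hermitian local operators $b_\alpha$ per site.

## 3. Green function of OPF

For $T>T_c$ the function $1-\lambda w^2\Pi$ has no zeros in the closed upper half-plane:

- At $z=0$ it is positive, because $\Pi(0,K)\le\Pi(0,0)$ (Appendix A).
- For ${\rm Im}\,z>0$ its ratio to $z$ has negative imaginary part, because $b/\Omega\ge0$.
- For real $z$ we have $b\ne0$ if $0<|z|<2$, and $\Pi\le0$ if $|z|\ge2$.

Consequently

$$\frac{w^2\Pi}{1-\lambda w^2\Pi}=\int\frac{\rho(\Omega,K)\,d\Omega}{\Omega-z},\qquad\rho=\frac{w^2b}{\pi|1-\lambda w^2\Pi|^2}.\tag{8}$$

The density $\rho$ is smooth, odd in $\Omega$ and compactly supported, and ${\rm Im}\,\Gamma=\pi\lambda^2w^2\rho$. We now show that $\rho$ describes the exact pair correlations.

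**Size of the fluctuations.** Let $\mathcal Z$ be the partition function and $p(\lambda)=L^{-2}\ln(\mathcal Z/\mathcal Z_0)$. Appendix A proves two bounds.

(a) If the $b_\alpha$ in (7) are replaced by any Hermitian local $c_\alpha$, then $p\le C$ at a sufficiently small coupling $\lambda_0>0$.

(b) For the model (1) and every $\lambda<1/\Pi(0,0)$, with $\Omega_l=2\pi Tl$,

$$\limsup p(\lambda)\le P(\lambda)\equiv-\sum_l\int_K\ln[1-\lambda w^2\Pi(i\Omega_l,K)].\tag{9}$$

Since $p$ is convex and nonnegative, (b) at a slightly larger coupling gives $p'(\lambda)\le C$. Now take the $c_\alpha$ in (a) to be the translates of the Hermitian parts of a local $c$, and call the resulting partition function $\mathcal Z'$. The Gibbs variational principle, with the state of (1) as trial state, gives

$$\beta\lambda_0\nu\sum_\alpha\langle y(c_\alpha)^2\rangle\le\ln(\mathcal Z'/\mathcal Z)+L^2\lambda p'(\lambda)\le CL^2.$$

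By translation invariance,

$$\|y(c)\|\le C\nu^{-1/2}.\tag{10}$$

**Nonlinear terms are nearly static.** Let $Q$ be a product of at least two $y$'s. Applying (10) to the outermost factors gives $|\langle Q\rangle|\le C/\nu$ and $\|Q\|\le C\nu^{-1/2}$. The exact equation of motion is

$$\mathcal Ly(c)=y([c,h])-\lambda\sum_\alpha\Big\{y(b_\alpha),\ y([c,b_\alpha])+\nu^{-1}\langle[\hat c,\hat b_\alpha]\rangle_0\Big\}.$$

It never lowers the number of factors $y$. Hence $[\mathcal LQ,Q^\dagger]$ is $1/\nu$ times a convergent sum of products of at least two $y$'s. Using (6) and $\tanh^2x\le x\tanh x$, we get

$$\|\tanh(\beta\mathcal L/2)Q\|^2\le\tfrac\beta2\langle[\mathcal LQ,Q^\dagger]\rangle\le C\nu^{-2}.\tag{11}$$

**The commutator function.** Define $S_t$, starting from $S_0$, by the linearized equation

$$i\partial_tS_t=(\xi_{\bf k}+\xi_{\bf K-k})S_t-\lambda\phi_tS_0,\qquad
\phi_t({\bf K})=\frac1{\nu L^2}\sum_{\bf k}[1-f(\xi_{\bf k})-f(\xi_{\bf K-k})]S_0S_t.$$

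For bounded $t$, the function $S_t$ has bounded derivatives and is supported where $S_0$ is. Commuting with (1) gives

$$(\mathcal L-i\partial_t)B_j[S_t]=R_j\equiv-\frac g2\sum_{j'}\Big\{[B_j[S_t],B_{j'}^\dagger]-\langle[B_j[S_t],B^\dagger_{j'}]\rangle_0,\ B_{j'}\Big\}.\tag{12}$$

Thus $R_j/\nu$ is a convergent sum of products of a $y$ with $B_{j'}/\nu$. Integrate (12) in time. By (6), (10) and (11),

$$\nu^{-1}\langle[B_j(t),B_0^\dagger]\rangle=L^{-2}\sum_{\bf K}e^{i{\bf K}j}\phi_t({\bf K})+O(\nu^{-1/2}).$$

Let $\phi^0_t$ be the value of $\phi_t$ at $\lambda=0$. Then $\phi_t=\phi^0_t+i\lambda\int_0^t\phi^0_{t-t'}\phi_{t'}dt'$. The kernel of this Volterra equation converges uniformly on bounded time intervals, and so does its solution. In the limit, $i\int_0^\infty e^{izt}\phi_t^0dt=w^2\Pi$, so the same transform of $\phi_t$ equals (8). Therefore

$$\nu^{-1}\langle[B_j(t),B_0^\dagger]\rangle\to\int d\Omega\,e^{-i\Omega t}\rho_j(\Omega),\qquad\rho_j=\int_Ke^{i{\bf K}j}\rho.\tag{13}$$

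**Absence of a static component.** Equation (13) gives no information at zero frequency, where rare long-lived superconducting droplets could contribute. We exclude this with the sharp bound (9).

Define measures $M_j$ by $\nu^{-1}(B_0,e^{-it\mathcal L}B_j)=\int e^{-i\Omega t}dM_j$. By the Schwarz inequality $|M_j|\le M_0$, and the total mass of $M_0$ is $2Tp'(\lambda)\le C$. Equations (6) and (13) imply

$$dM_j\to\coth(\beta\Omega/2)\rho_j(\Omega)\,d\Omega\tag{14}$$

on continuous test functions with compact support away from $\Omega=0$. For $j=0$ the mass of the right side is $2TP'(\lambda)$, as one sees by summing (8) over the Matsubara frequencies.

Since $M_0\ge0$, we obtain $\liminf p'\ge P'$ at every coupling below $1/\Pi(0,0)$. Fatou's lemma gives $\liminf p\ge P$, and with (9) we get $p\to P$. Convexity then yields $p'\to P'$. So no mass accumulates at $\Omega=0$ or escapes to infinity, and (14) holds for all bounded continuous test functions.

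**Nonlinear terms are negligible.** Let $Q=yB_j/\nu$. By (6), $\langle Q^\dagger Q\rangle=(B_j/\nu,f(\mathcal L)y^\dagger Q)$. Split the spectrum of $\mathcal L$ at $|\Omega|=\delta$, and apply (11) to $y^\dagger Q$ in the outer part:

$$\nu\langle Q^\dagger Q\rangle\le CM_0([-\delta,\delta])^{1/2}+C_\delta\nu^{-1/2}.$$

The right side vanishes when we take the limit and then let $\delta\to0$. The same argument applies to $B_j^\dagger$, and reordering factors costs $O(1/\nu)$ in operator norm. Using (12) once more, we conclude that for bounded $t$

$$\|yB_j/\nu\|+\|yB^\dagger_j/\nu\|=o(\nu^{-1/2}),\qquad\|B_j(t)-B_j[S_t]\|=o(\nu^{1/2}).\tag{15}$$

## 4. Fermion Green function

Put $a=a_{{\bf p}\uparrow}$ and $J=(\mathcal L-\xi_{\bf p})a$. Then $G=(a,(z-\mathcal L)^{-1}a)$, and the resolvent identity gives the exact relations

$$\Sigma=\frac{\mathcal T}{1+\mathcal T/(z-\xi_{\bf p})},\qquad\mathcal T=(a,J)+(J,(z-\mathcal L)^{-1}J),\tag{16}$$

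$$(J,J(t))=\int d\omega\,e^{-i\omega t}(\omega-\xi_{\bf p})^2A(\omega,{\bf p}).\tag{17}$$

Introduce local fermion operators $\eta$ and a trial evolution $J_t$:

$$\eta^\dagger_{j,t}=\frac1L\sum_{\bf K}e^{-i{\bf K}j+i\xi_{\bf K-p}t}S_0({\bf p},{\bf K})a^\dagger_{{\bf K-p}\downarrow},\qquad J_t=-\frac gL\sum_j\eta^\dagger_{j,t}B_j[S_t].$$

From (1), $J=-(g/2L)\sum_j\{\eta^\dagger_{j,0},B_j\}$. The difference $J-J_0$ is linear in the fermion fields and has norm $O(1/\nu)$.

**The trial evolution is accurate.** With $H_{\rm int}$ the interaction term of (1),

$$(\mathcal L-i\partial_t)J_t=-\frac1L\sum_jN_j,\qquad N_j=g\eta^\dagger_{j,t}R_j+g[\eta^\dagger_{j,t},H_{\rm int}]B_j[S_t].$$

Each $N_j$ is a rapidly convergent sum of products of three factors: a local fermion operator, a $y$, and either $B/\nu$ or $B^\dagger/\nu$. The fermion operator is bounded and can be moved to either end at a cost $O(1/\nu)$. Thus (15) gives $|(N_j,N_{j'})|=o(1/\nu)$, uniformly in $j$ and $j'$.

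We also have $|(N_j,N_{j'})|\le C\nu^{-1}(1+|j-j'|)^{-3}$. To see this, expand $\{N_j^\dagger,N_{j'}\}$ into terms containing the (anti)commutator of one factor from each side. Every such term decays with the distance. If a $y$ enters the commutator, the term is $O(1/\nu)$ in operator norm. Otherwise the two fermion operators give a number, which multiplies a product of four $y$'s with average $O(1/\nu)$.

The two bounds together give $\|L^{-1}\sum_jN_j\|^2=o(1/\nu)$. Integrating in time,

$$\|J(t)-J_t\|=o(\nu^{-1/2}).\tag{18}$$

**Evaluation.** For any choice of indices, $\eta$ commutes with $B$ and $\eta^\dagger$ commutes with $B^\dagger$. Hence

$$\{B^\dagger\eta,\eta^\dagger B\}=\{\eta,\eta^\dagger\}B^\dagger B+\eta^\dagger[B,B^\dagger]\eta.$$

By translation invariance,

$$(J_0,J_t)=g^2\sum_j\Big(\{\eta_{0,0},\eta^\dagger_{j,t}\}\langle B_0^\dagger B_j[S_t]\rangle+\langle\eta^\dagger_{j,t}[B_j[S_t],B_0^\dagger]\eta_{0,0}\rangle\Big).\tag{19}$$

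The summand is bounded by $C\nu(1+|j|)^{-3}$. In particular $\|J\|^2\le C/\nu$, uniformly in $\bf p$. Since $\langle a^\dagger a\rangle=(a,f(\mathcal L)a)$, the occupation numbers are $n_{\bf k}=f(\xi_{\bf k})+O(\nu^{-1/2})$.

We can now take the limit in (19) term by term. The result will not depend on the direction of $\bf p$, so we may assume that this direction converges and call it $x$.

In the first term, (6), (14) and (15) give

$$\nu^{-1}\langle B_0^\dagger B_j[S_t]\rangle\to\int d\Omega\,e^{-i\Omega t}n_B(\Omega)\rho_j(\Omega),$$

because $f(\Omega)\coth(\beta\Omega/2)=n_B(\Omega)$. In the second term, (10) lets us replace the commutator by its free average. The limit of this average is (13), and the remaining factor $\langle\eta^\dagger\eta\rangle$ supplies $f(\xi')$. Summing over $j$ and using (18),

$$\nu(J,J(t))\to\lambda^2u^2(\xi)\int_Kw^2u^2(\xi')\int d\Omega\,\rho\,[n_B(\Omega)+f(\xi')]e^{-i(\Omega-\xi')t}=\int\frac{d\omega}\pi e^{-i\omega t}\hat\gamma(\omega,\xi).$$

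By (17) and Lévy's continuity theorem, this proves the statement about $A$.

A direct anticommutation gives $(a,J)=gL^{-2}\sum_{\bf K}S_0^2({\bf p},{\bf K})(\frac12-n_{\bf K-p})$. Thus $\nu\mathcal T$ tends to the right side of (5), and by (16) so does $\nu\Sigma$. Finally, $\Sigma-(a,J)$ is the Stieltjes transform of the positive measure $-{\rm Im}\,\Sigma\,d\omega/\pi$, whose mass is $\|J\|^2-(a,J)^2$. After multiplication by $\nu$, both the transform and the mass converge to those of $\hat\gamma\,d\omega/\pi$. The measure therefore converges weakly, and Theorem 1 is proved.

The theorem has two direct consequences. First, the spectral weight outside any window $|\omega-\xi_{\bf p}|\le\delta$ is at most $C/(\nu\delta^2)$. In this sense the QW tends to one at every $T>T_c$. Second, the survival amplitude obeys

$$\nu\big(1-|(a,a(t))|\big)\to\int\frac{d\omega}\pi\hat\gamma(\omega,\xi)\frac{1-\cos(\omega-\xi)t}{(\omega-\xi)^2}.$$

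At large $t$ the right side grows as $\hat\gamma(\xi,\xi)t$. The damping on the Fermi surface is therefore $\gamma=\hat\gamma(0,0)/\nu$.

## 5. Temperature dependence and discussion

Let $\epsilon=\ln(T/T_c)$, let $\psi$ be the digamma function, and write $r=\sqrt{x^2+y^2}$ for real variables $x,y$. In terms of the usual clean-limit fluctuation kernel [11],

$$\chi(x,r)=\Big\langle\psi\Big(\frac12-i\frac{x+r\cos\theta}{4\pi}\Big)\Big\rangle_\theta-\psi\Big(\frac12\Big),$$

define

$$F(\epsilon)=\frac1{4\pi}\int_{-\infty}^\infty\frac{dx}{\sinh x}\int_{-\infty}^\infty dy\;{\rm Im}\,\frac1{\epsilon+\chi(x,r)}.\tag{20}$$

**Theorem 2.** *Fix $\epsilon>0$. As $\lambda\to0$,*

$$\gamma=\frac{T^2}{\epsilon_F}\,[F(\epsilon)+o(1)],\tag{21}$$

*whatever the cutoff profiles. In the Gaussian theory of the contact model, $-{\rm Im}\,\Sigma(0,k_F)$ obeys the same formula as $\epsilon_F/T\to\infty$. Moreover,*

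$$F\simeq\pi^2\sqrt{\frac2{7\zeta(3)\epsilon}}\quad(\epsilon\to0),\qquad F\simeq\frac\pi{4\epsilon}\quad(\epsilon\to\infty),\qquad-\frac2\epsilon<\frac{F'}F<0.\tag{22}$$

The contact model is treated in Appendix B. For the rest of the proof we set $T=1$ and restore $\Lambda$, so that $\lambda\to0$ means $\Lambda\to\infty$.

**Properties of the kernel.** Write $\chi=\chi_1-ib$. The function $b$ is (3) with $u=1$, and $\chi_1>0$ for $r>0$. Let $\langle\cdot\rangle_t$ be the average with weight $-f'(t)$. Let $\ell(v)$ be the odd function that vanishes on $[-1,1]$ and equals ${\rm arccosh}\,v$ for $v>1$. The standard integrals

$${\rm Re}\,\psi\Big(\frac12+\frac{iv}{2\pi}\Big)=\Big\langle\ln\frac{|v-t|}{2\pi}\Big\rangle_t,\qquad\langle\ln|v+r\cos\theta|\rangle_\theta=\ln\frac r2+|\ell(v/r)|$$

give

$$\epsilon+\chi_1=\ln\frac r{2\Delta_0}+\Big\langle\Big|\ell\Big(\frac{x-2t}r\Big)\Big|\Big\rangle_t,\qquad\Delta_0=\pi e^{-\gamma_E}T_c,\tag{23}$$

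where $\gamma_E$ is Euler's constant. From (3) and (23),

$$\chi_1\ge\ln r-C,\qquad 0<\frac b{\sinh x}\le\frac{Ce^{-|x|/2}}{1+r}.\tag{24}$$

**Removal of the cutoffs.** Put $x=-K_x$ and $y=K_y$ in (4). Since $n_B(x)+f(x)=1/\sinh x$ and $\epsilon_F=\pi\nu$, the product $\epsilon_F\gamma$ is given by (20) with $\epsilon+\chi$ replaced by $1/\Gamma$. Only $r\le\Lambda/8$ contributes.

Frullani's integral gives $1/\lambda-\Pi(0,0)\to\epsilon$. Without cutoffs, (2) gives $\Pi(0,0)-\Pi(x+i0,r)=\chi$. The cutoffs alter the integrand of this difference only at $|\xi|>3\Lambda/8$, and there by $O(r/\xi^2)$. Hence

$$1/\Gamma=\epsilon+\chi+(w^{-2}-1)/\lambda+O(r/\Lambda)+o(1).$$

The third term is nonnegative. It tends to zero at fixed $r$, since $1/\lambda=O(\ln\Lambda)$. For large $\Lambda$ we thus have ${\rm Re}(1/\Gamma)\ge c\ln(2+r)$ with some $c>0$, and the integrand is bounded by

$$\frac{Ce^{-|x|/2}}{(1+r)\ln^2(2+r)}.\tag{25}$$

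This function is integrable, so dominated convergence proves (21).

**Asymptotics.** We use ${\rm Im}(\epsilon+\chi)^{-1}=b/[(\epsilon+\chi_1)^2+b^2]$.

As $\epsilon\to0$, the region $r>1$ contributes $O(1)$. For $r\le1$, the ratios $\chi_1/r^2$ and $b/x$ lie between positive constants. At small $r$,

$$\chi_1\simeq c_0(y^2+3x^2),\qquad b\simeq\frac{\pi x}8,\qquad c_0=\frac{7\zeta(3)}{32\pi^2}.$$

Rescaling $x\to\epsilon x$ and $y\to\sqrt\epsilon\,y$, we find by dominated convergence

$$\sqrt\epsilon\,F\to\frac1{4\pi}\int\frac{(\pi/8)\,dx\,dy}{(1+c_0y^2)^2+(\pi x/8)^2}=\frac\pi{4\sqrt{c_0}}.$$

For $\epsilon\to\infty$, note that $b\simeq x/|y|$ and $\chi_1=\ln|y|+O(1)$ at fixed $x$ and large $|y|$. So $\epsilon$ times the $y$ integral tends to $2x$. By (24) the limit may be taken under the $x$ integral, and

$$\epsilon F\to\frac1{2\pi}\int\frac{x\,dx}{\sinh x}=\frac\pi4.$$

Finally, $-F'/F$ is a weighted mean of $2(\epsilon+\chi_1)/|\epsilon+\chi|^2$, which lies between $0$ and $2/\epsilon$. This proves (22).

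**Discussion.** By (22), the local exponent of the law (21) satisfies

$$2-\frac2{\ln(T/T_c)}<\frac{d\ln\gamma}{d\ln T}<2.$$

The function $T^2F$ diverges at $T_c$ and increases for $T\ge eT_c$, so its minimum lies between these two temperatures. On the interval from $T_c$ to $4T_c$, where Ref. [2] reports a linear law, the damping is not even monotonic. Since $T^2F$ is analytic for $T>T_c$ and diverges at $T_c$, it is not exactly linear on any subinterval either.

Appendix B starts from the same Gaussian self-energy as Ref. [2], so the Gaussian approximation does not by itself produce a linear law. The two further approximations made there are not valid for this quantity. The $T=0$ thermal factors discard the classical pair fluctuations that produce $\epsilon^{-1/2}$. The derivative expansion requires $v_FK\lesssim T$, while the large-$\epsilon$ result comes entirely from $v_FK\gg T$.

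The exponent $-\frac12$ agrees with the classical-fluctuation picture [3,4]. The form $1/\epsilon$ is what the Cooper renormalization [7] suggests, because the Fermi-liquid logarithm $\lambda^2\int d\ln r$ becomes $\int d\ln r/(\epsilon+\ln r)^2$. Equation (20) fixes both coefficients and the whole crossover between them.

## 6. Conclusion

For the Hamiltonian (1), Gaussian pair fluctuations give the exact leading self-energy at high density, in infinite volume and at every $T>T_c$. The proof also yields the fluctuation pressure, $p\to P$, and the real-time pair propagator. The QW tends to one, and the weak-coupling damping is $(T^2/\epsilon_F)F(\ln T/T_c)$. In this regime OPF do not produce a marginal Fermi liquid.

The results have three limits. The many-body theorem keeps the cutoffs fixed as $\epsilon_F\to\infty$, and for the contact interaction we have proved (21) only within the Gaussian theory. The ratio $T/T_c>1$ is fixed, so the shrinking critical region, where the divergence of $F$ must be cut off, is not covered. Times and frequency resolutions are also fixed before the limit is taken, so exponential decay over times of order $1/\gamma$ remains to be proved.

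## Appendix A

Here we prove the bounds (a) and (b) of Section 3. Put $Y_\alpha=\nu y(c_\alpha)$, so that the interaction is $-g\sum_\alpha Y_\alpha^2$.

**High frequencies.** Introduce oscillators $o_\alpha$ and the Hamiltonian

$$H_{\omega_0}=\hat h+\sum_\alpha(\omega_0o_\alpha^\dagger o_\alpha+\varphi_\alpha Y_\alpha),\qquad\varphi_\alpha=\sqrt{g\omega_0}\,(o_\alpha+o^\dagger_\alpha).$$

Let $\mathcal Z_{\omega_0}$ be its partition function divided by that of the free oscillators. Eliminating the oscillators gives a retarded attraction $gD(\tau-\tau')$ with Fourier coefficients $D_l=\omega_0^2/(\omega_0^2+\Omega_l^2)$. The kernel $D(\tau)$ is positive, has unit integral, and tends to $\delta(\tau)$ as $\omega_0\to\infty$. The absolutely convergent Dyson series then shows that $\mathcal Z_{\omega_0}\to\mathcal Z$ at fixed $\nu$ and $L$.

Let $\chi_{\alpha l}=\int_0^\beta e^{i\Omega_l\tau}\langle Y_\alpha(\tau)Y_\alpha\rangle d\tau$ in the state of $H_{\omega_0}$. Differentiation and the Lehmann representation give

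$$\partial_{\omega_0}\ln\mathcal Z_{\omega_0}=g\sum_{\alpha,\,l\ne0}\chi_{\alpha l}\,\partial_{\omega_0}D_l,\qquad0\le\chi_{\alpha l}\le\frac{\langle[Y_\alpha,[H_{\omega_0},Y_\alpha]]\rangle}{\Omega_l^2}.$$

The double commutator has the form $O+\sum_{\alpha'}\varphi_{\alpha'}O_{\alpha'}$, where the fermion bilinears obey $\|O\|_\infty+\sum\|O_{\alpha'}\|_\infty\le C\nu$. Gaussian integration by parts gives

$$|\langle\varphi_{\alpha'}O_{\alpha'}\rangle|=2g\Big|\int_0^\beta D(\tau)\langle Y_{\alpha'}(\tau)O_{\alpha'}\rangle d\tau\Big|\le C\|O_{\alpha'}\|_\infty.$$

Hence $g\chi_{\alpha l}\le C/\Omega_l^2$, uniformly in $\omega_0$. Integrating over $\omega_0$,

$$\ln\mathcal Z\le\ln\mathcal Z_{\omega_0}+CL^2/\omega_0.\tag{A1}$$

**The determinant.** Eliminating the fermions instead gives

$$\mathcal Z_{\omega_0}/\mathcal Z_0=\mathsf E\,{\det}_2(1+X),\qquad X=\mathcal G^{1/2}V\mathcal G^{1/2},\qquad\mathcal G=(\partial_\tau+h)^{-1},\qquad V=\sum_\alpha\varphi_\alpha(\tau)c_\alpha.$$

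Here $\mathsf E$ averages over real Gaussian fields whose Fourier modes have variance $2gTD_l$. The regularized determinant ${\det}_2$ omits the term ${\rm Tr}\,X$ from the logarithm. We keep only finitely many modes $l$. This is harmless, because $\sum_lD_l<\infty$ and the bounds below do not depend on their number.

We use the inequality $|{\det}_2(1+X)|\le\exp(\frac12\|X\|_2^2)$ [12]. A bound of this Hadamard type was applied to the pairing determinant by Lehmann [13]. The Schwarz inequality and locality give

$$\|X\|_2^2\le C\int_0^\beta\|V(\tau)\|_2^2\,d\tau\le C\nu\sum_{\alpha,l}|\varphi_{\alpha l}|^2.$$

For $\omega_0=1$ and small $\lambda$, the Gaussian integral is at most $\prod_{\alpha,l}(1-C\lambda D_l)^{-1/2}\le e^{CL^2}$. Together with (A1), this proves (a).

For (b) take $c_\alpha=b_\alpha$. Then $V=u(\tau_+\Delta+\tau_-\Delta^*)u$, where the field $\Delta(\tau,{\bf r})$ has Fourier coefficients $\sqrt{gTD_l}\,w(K)\zeta_{l{\bf K}}/L$. The complex vector $\zeta$ has density proportional to $e^{-|\zeta|^2}$. Let $\Pi_L$ be the bubble (2) before the limit is taken. The fermion frequency sum gives

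$$-\tfrac12{\rm Re\,Tr}X^2=\sum q_{l{\bf K}}|\zeta_{l{\bf K}}|^2,\qquad q_{l{\bf K}}=\lambda D_lw^2\,{\rm Re}\,\Pi_L(i\Omega_l,{\bf K})\ge0.$$

The Schwarz inequality in the fermion frequency and momentum gives $|\Pi_L|\le\Pi_L(0,0)$ and

$$\tfrac12\|X\|_2^2\le\kappa|\zeta|^2,\qquad\kappa=\lambda\Pi_L(0,0).$$

For $T>T_c$, the number $\kappa$ tends to a value below 1. Absorbing the quadratic term into the measure,

$$\mathsf E\,|{\det}_2(1+X)|=\prod(1-q)^{-1}\ \tilde{\mathsf E}\,e^{\Phi(X)},\qquad\Phi(X)=\ln|{\det}_2(1+X)|+\tfrac12{\rm Re\,Tr}X^2.\tag{A2}$$

The average $\tilde{\mathsf E}$ has density proportional to $e^{-|\zeta|_q^2}$, where $|\zeta|^2_q=\sum(1-q_{l{\bf K}})|\zeta_{l{\bf K}}|^2$.

**An inequality for $\Phi$.** If $X_0$ anticommutes with $\tau_z$, then for every $\delta>0$

$$\Phi(X_0+X_1)\le\tfrac12(1+\delta)\|X_1\|_2^2+\tfrac12{\rm Re\,Tr}X_1^2+C_\delta\|X_0\|_4^4.\tag{A3}$$

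To prove this, let $X'$ be the part of $X_0$ with singular values at most $s\le\frac12$. Put $X''=X_0-X'+X_1$ and $W=(1+X')^{-1}$. Factoring the determinant gives

$$\Phi(X_0+X_1)=\Phi(X')+\ln|{\det}_2(1+WX'')|+{\rm Re\,Tr}(X'^2WX'')+\tfrac12{\rm Re\,Tr}X''^2.$$

The operator $X'$ also anticommutes with $\tau_z$, so ${\rm Tr}X'^3=0$ and the power series gives $\Phi(X')\le\|X_0\|_4^4$. The second term is at most $\frac12(1-s)^{-2}\|X''\|_2^2$. The third is at most $2\|X_0\|_4^2\|X''\|_2$. Also $\|X''-X_1\|_2\le\|X_0\|_4^2/s$. Choosing $s$ small and applying Young's inequality to the cross terms yields (A3).

**Concentration.** By the Hölder and Kato–Seiler–Simon inequalities [12], $\|X\|_4^4$ is at most ${\rm Tr}(u^8|\mathcal G|^4)\le C\nu L^2$ times the space-time mean of $|\Delta|^4$. The field $\Delta$ is Gaussian with $\tilde{\mathsf E}|\Delta|^2\le C_{\omega_0}/\nu$. Hence

$$\tilde{\mathsf E}\|X\|_4^4\le C_{\omega_0}L^2/\nu.$$

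Let $U$ be the set of $\zeta$ on which $\|X\|_4^4$ is at most twice this bound. It has probability at least $\frac12$. Choose $\delta$ and a fixed $\vartheta$ with $(1+\delta)\kappa\le\vartheta<1$. Write $\zeta=\zeta_0+\zeta_1$ with $\zeta_0\in U$ and apply (A3). Since $\vartheta-q\le\vartheta(1-q)$,

$$\Phi\le\vartheta\,d(\zeta)^2+C_{\omega_0}L^2/\nu,$$

where $d$ is the distance to $U$ in the norm $|\cdot|_q$.

We now follow Maurey's argument [14]. Apply the Prékopa–Leindler inequality, with weights $1-\vartheta$ and $\vartheta$, to $e^{\vartheta d^2-|\zeta|_q^2}$ and $1_Ue^{-|\zeta|_q^2}$. Their weighted geometric mean is bounded by $e^{-|\zeta|_q^2}$ evaluated at the weighted mean of the two arguments. This gives $\tilde{\mathsf E}e^{\vartheta d^2}\le2^{\vartheta/(1-\vartheta)}$, independently of the number of modes. With (A1) and (A2),

$$p\le-\frac1{L^2}\sum_{l,{\bf K}}\ln(1-\lambda w^2{\rm Re}\,\Pi_L)+\frac{C_{\omega_0}}\nu+\frac C{L^2}+\frac C{\omega_0}.$$

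Since ${\rm Re}\,\Pi_L\le C/(1+\Omega_l^2)$ and $\Pi(i\Omega_l,K)$ is real, the first term tends to $P(\lambda)$. Letting $\omega_0\to\infty$ after the limit proves (b).

## Appendix B

Here we prove (21) for the Gaussian self-energy of the contact model [2], with the constant real part of $\Sigma$ absorbed in the chemical potential $\mu=\epsilon_F$. Set $T=1$. The two-body binding energy is fixed by $2\mu|\epsilon_b|=\Delta_0^2$, which is the high-density form of the stability line. Then

$$\gamma=\int_{-\mu}^\infty\frac{dx}{\sinh x}\int\frac{d\theta}{2\pi}\,{\rm Im}\frac1E,$$

$$E=\frac12\ln\frac{-e_--i0}{|\epsilon_b|}+\frac2\nu\int\frac{d^2k'}{(2\pi)^2}\frac{f(\xi_{\bf k'})}{({\bf k'}-{\bf K}/2)^2/m-e_--i0}.$$

Here $p=k_F$, $x=\xi_{\bf k}$, ${\bf K=p+k}$, $e_\pm=({\bf p\pm k})^2/4m$, and $\theta$ is the angle between $\bf k$ and $-\bf p$. The kinematics gives

$$e_++e_-=2\mu+x,\qquad r\equiv2\sqrt{e_+e_-}=\sqrt{x^2+y^2},\qquad y=2\sqrt{\mu(\mu+x)}\,\sin\theta.$$

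The two intermediate fermions have on-shell energies $\frac12(x\pm r\cos\theta')$. Therefore ${\rm Im}\,E=-b(x,r)$ exactly, with the function $b$ of Section 5.

For the real part, write $f$ as the $t$-average of Fermi steps at $\mu'=\mu+t_+$, where $t_+=\max(t,-\mu)$. For a single step, the angular integral gives

$$\frac{\partial\,{\rm Re}\,E}{\partial\mu'}=\frac{2\,{\rm sgn}(2\mu'+e_+-e_-)}{\sqrt{(e_++e_--2\mu')^2-r^2}}$$

when the radicand is positive, and zero otherwise. Integrating from $\mu'=0$ and averaging over $t$,

$${\rm Re}\,E=\frac12\ln\frac{e_+}{|\epsilon_b|}+\begin{cases}\ \ \langle|\ell((x-2t_+)/r)|\rangle_t,&e_+<e_-,\\-\langle\ell((x-2t_+)/r)\rangle_t,&e_+>e_-.\end{cases}\tag{B1}$$

The function $\ell$ is odd and nondecreasing, $x\le r$, and the weight of $t$ is even. So the average in the second line is at most

$$\tfrac12\big\langle\ell(2|t|/r+1)-\ell(2|t|/r-1)\big\rangle_t\le\tfrac12\,{\rm arccosh}\,3<1.$$

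Thus ${\rm Re}\,E\ge\frac12\ln(e_+/|\epsilon_b|)-1$ everywhere. We divide the integral into three regions.

1. For $|x|>\sqrt\mu$, the energy $e_+$ is bounded below by a positive constant, so ${\rm Re}\,E\ge\frac12\ln\mu-C$. By (24) this region contributes $O(e^{-\sqrt\mu/2})$.

2. For $|x|\le\sqrt\mu$ and $|\theta|>\pi/4$, we have $e_+\ge\mu/4$, so ${\rm Re}\,E\ge\ln\mu-C$. Since $\int d\theta/(1+r)=O(\ln\mu/\mu)$, this region contributes $O(1/(\mu\ln\mu))$.

3. In the remaining region $e_+<e_-$. Comparing (B1) with (23) gives
$$E=\epsilon+\chi(x,r)+\tfrac12\ln(2\mu/e_-)+o(1)$$
uniformly, where the error comes from $t<-\mu$. The logarithm is bounded below by $-o(1)$ and tends to zero at fixed $x,y$. Also $\mu\,d\theta/dy$ is bounded and tends to $\frac12$.

Dominated convergence with the bound (25) now gives $\mu\gamma\to F(\epsilon)$.

## Appendix C

Here we check the locality statements of Section 2. Multiplication by $(L/2\pi)(e^{2\pi i({\bf r}-j)_i/L}-1)$ acts as a difference quotient in momentum space. Its modulus is comparable to the distance $|({\bf r}-j)_i|$ on the torus. Hence $d_j^nv({\bf k})d_j^{-n}$ is bounded whenever all derivatives of $v$ are bounded. This applies to $h$, smoothly cut off outside the shell.

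Suppose also that $v$ is supported in $|\xi_{\bf k}|\le2$, a set of $O(\nu L^2)$ momenta. Then Parseval's identity gives

$$\|d_j^nv\,d_j^{-n-2}\|_2^2\le C\nu.$$

Thus $v({\bf k})\,\omega({\bf r}-j)\,v'({\bf k})$ satisfies both locality bounds for two such functions $v,v'$ and any rapidly decreasing $\omega$.

Finally, let $S$ have bounded derivatives and be supported where $S_0$ is. Expand it in a Fourier series in $\bf K$ on $[-\pi,\pi]^2$, and multiply the series by a smooth cutoff equal to 1 for $K\le\frac18$. This writes the one-particle kernel of $B_j[S]$ as a sum of operators of the form just described, centered at $j+n$. Their weights decay faster than any power of $|n|$, so the sum is local at $j$.

## References

[1] C. M. Varma, P. B. Littlewood, S. Schmitt-Rink, E. Abrahams and A. E. Ruckenstein, Phys. Rev. Lett. **63**, 1996 (1989).

[2] V. P. Gusynin, V. M. Loktev and I. A. Shovkovy, arXiv:cond-mat/9508076.

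[3] Y. M. Vilk and A.-M. S. Tremblay, J. Phys. I France **7**, 1309 (1997); Y. M. Vilk et al., J. Phys. Chem. Solids **59**, 1873 (1998).

[4] M. Capezzali and H. Beck, Physica C **317–318**, 482 (1999); D. Rohe and W. Metzner, arXiv:cond-mat/0011500.

[5] Y. Lemonik and A. Mitra, arXiv:1705.09200.

[6] P. Lange, O. Tsyplyatyev and P. Kopietz, arXiv:1704.05282.

[7] A. V. Chubukov and D. L. Maslov, Phys. Rev. B **68**, 155113 (2003); **76**, 165111 (2007); D. S. Novikov, arXiv:cond-mat/0603184.

[8] M. Disertori and V. Rivasseau, Commun. Math. Phys. **215**, 251 and 291 (2000); G. Benfatto, A. Giuliani and V. Mastropietro, Ann. Henri Poincaré **7**, 809 (2006).

[9] N. Benedikter, P. T. Nam, M. Porta, B. Schlein and R. Seiringer, Invent. Math. **225**, 885 (2021).

[10] N. Benedikter, S. Lill, M. Porta and B. Schlein, arXiv:2610.25262.

[11] A. Larkin and A. Varlamov, *Theory of Fluctuations in Superconductors* (Oxford University Press, 2005). The Gaussian pressure $P$ goes back to D. J. Thouless, Ann. Phys. **10**, 553 (1960), and P. Nozières and S. Schmitt-Rink, J. Low Temp. Phys. **59**, 195 (1985).

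[12] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005), Chapters 4 and 9.

[13] D. Lehmann, arXiv:math-ph/9810009.

[14] B. Maurey, Geom. Funct. Anal. **1**, 188 (1991).
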